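\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\z{\mathfrak z}
\def\cO{\mathcal O}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Todd genera and commuting vector fields]{Todd genera of complex manifolds with commuting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Todd genus, holomorphic vector field, almost homogeneous manifold, toric manifold}
\subjclass[2020]{Primary 32M05, Secondary 32M12, 32M25, 57S25}

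\begin{abstract}
We show that a compact connected complex $n$-manifold with nonzero Euler characteristic is rational, and so has Todd genus one, if it carries $n$ commuting holomorphic vector fields which are independent at some point. This removes the torus action from a theorem of Ishida and Masuda, and it extends to two classes of noncommutative groups. We also show that a single holomorphic vector field, with a single zero whose eigenvalues are independent over $\Q$, forces the manifold to be toric. The statement for arbitrary groups with an open orbit is false: there is an almost homogeneous threefold with vanishing odd degree cohomology and Todd genus two.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{complex torus manifold} is a compact connected complex manifold of dimension $n$ on which $(S^1)^n$ acts effectively by biholomorphisms with a fixed point. H.~Ishida and M.~Masuda (\cite[Theorem 1.1]{IM}) proved that its Todd genus is one when its odd degree cohomology vanishes. Ishida and Y.~Karshon (\cite[Theorem 1]{IK}) then proved that every complex torus manifold is equivariantly biholomorphic to a \emph{toric manifold}, that is, a compact smooth toric variety. Ishida (\cite{Is}) extended this classification to maximal torus actions.

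Such a torus action amounts to $n$ commuting holomorphic vector fields with periodic flows. The results above depend on the periodicity, which makes the action linear near its fixed points. Commuting vector fields in general can have very degenerate zeros, and the manifolds which carry $n$ of them are more varied. They include complex tori, diagonal Hopf manifolds, the non-K\"ahler compactifications of \cite{LM}, and the blow-up of $\C P^n$ along any submanifold of a hyperplane.

In this paper we show that periodicity is not needed. From now on $X$ is a compact connected complex manifold of dimension $n\ge1$, not assumed to be K\"ahler. It is \emph{Moishezon} if it has $n$ algebraically independent meromorphic functions, and \emph{rational} if it is bimeromorphic to $\C P^n$.

\begin{theo}\label{theo:main}
Suppose that $X$ has $n$ commuting holomorphic vector fields which are linearly independent over $\C$ at some point. If $X$ has vanishing odd degree cohomology, or merely nonzero Euler characteristic, then $X$ is rational. In particular, $\Todd(X)=1$.
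\end{theo}

\begin{rema}
Every complex torus manifold satisfies these hypotheses, since its Euler characteristic is the number of fixed points. The number $n$ cannot be lowered: if $C$ is a curve of genus $g\ge2$, then $C\times\C P^{n-1}$ has $n-1$ such vector fields, nonzero Euler characteristic and Todd genus $1-g$.
\end{rema}

Theorem~\ref{theo:main} is the commutative case of the following.

\begin{theo}\label{theo:group}
Let a connected complex Lie group $G$ act holomorphically and effectively on $X$ with an open orbit $\Omega=G/H$. Assume one of the following.
\begin{enumerate}
\item[(a)] $G$ is nilpotent and $H$ is connected.
\item[(b)] Every germ of a holomorphic vector field at a point of $\Omega$ which commutes with the Lie algebra of $G$ extends to a holomorphic vector field on $X$.
\end{enumerate}
Then either $X$ has a nowhere vanishing holomorphic vector field and all its Chern numbers are zero, or $X$ is Moishezon, $H^q(X,\cO_X)=0$ for all $q>0$ and $\Todd(X)=1$. Under {\rm(a)}, $X$ is rational in the latter case.
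\end{theo}

Condition (b) holds for every two-sided equivariant compactification of any connected complex Lie group, because a local vector field commuting with the left translations generates right translations.

In another direction, the theorem of Ishida and Karshon remains true when the whole torus action is replaced by a condition on the linear part of one vector field at one point.

\begin{theo}\label{theo:field}
Suppose that a holomorphic vector field $v$ on $X$ has a zero at which its $n$ eigenvalues are linearly independent over $\Q$. Then $X$ is a toric manifold and $v$ belongs to the Lie algebra of its torus $(\C^*)^n$. In particular, $\Todd(X)=1$.
\end{theo}

No Diophantine condition is imposed on the eigenvalues, so $v$ is not known in advance to be linearizable. Nothing is assumed about the other zeros.

Recall that $X$ is \emph{almost homogeneous} if its automorphism group has an open orbit. The most general form that Theorem~\ref{theo:main} could take is the following.

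\begin{prob}\label{prob}
Does every almost homogeneous manifold with vanishing odd degree cohomology have Todd genus one?
\end{prob}

The answer is negative.

\begin{theo}\label{theo:example}
There is a simply connected compact complex threefold $X$ on which $PSL_2(\C)$ acts with an open orbit, such that $H^{odd}(X;\Z)=0$ and $\Todd(X)=2$.
\end{theo}

Moreover, ``nilpotent'' cannot be replaced by ``solvable'' in Theorem~\ref{theo:group} (Remark~\ref{rema:solvable}). We do not know whether the connectedness of $H$ can be dropped from (a), nor the answer to Problem~\ref{prob} when a solvable group has an open orbit.

The paper proceeds as follows. Section~\ref{sec:deg} shows that a fixed point cannot be created when free torus orbits degenerate. Section~\ref{sec:mero} uses this to produce meromorphic functions, and Section~\ref{sec:group} deduces Theorems~\ref{theo:group} and~\ref{theo:main}. Sections~\ref{sec:field} and~\ref{sec:example}, which can be read independently of the others, prove Theorems~\ref{theo:field} and~\ref{theo:example}. The theorem of \cite{IK} is used in Sections~\ref{sec:mero} and~\ref{sec:field} and is not reproved here.

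The closest earlier results without periodicity are the following. C.~Gellhaus (\cite{Ge}) showed that equivariant compactifications of the vector group $\C^n$ are Moishezon, and Lemma~\ref{lemm:primitive} is the idea behind his theorem. F.~Lescure (\cite{Le}) showed that an equivariant compactification of a commutative group has a K\"ahler modification if and only if $h^{1,0}=h^{0,1}$. That condition is analytic, whereas the one in Theorem~\ref{theo:main} is topological. J.~Winkelmann (\cite{Wi}) described the manifolds with trivial logarithmic tangent bundle. The threefold in Theorem~\ref{theo:example} comes from a construction of A.~Guillot (\cite{Gu}); our part is the computation of its cohomology and Todd genus.

\section{Degenerations of torus orbits}\label{sec:deg}

In this section and the next, $T=(\C^*)^r$ with $r\ge1$ and $K=(S^1)^r$. We write $M$ for the character lattice of $T$ and put $N_\R=\Hom(M,\R)$. Actions are holomorphic, so $T$ and $K$ have the same fixed points. An action is \emph{generically free} if it is free outside a nowhere dense analytic subset.

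At a fixed point $q$ of a $T$-manifold, there is a $K$-equivariant biholomorphism $\psi_q$ from a polydisc $B_q$ in the diagonalized tangent representation onto a neighborhood of $q$. It satisfies
\begin{equation}\label{eq:chart}
\psi_q(gz)=g\psi_q(z)\quad\text{whenever $g\in T$ and $z,gz\in B_q$}.
\end{equation}
Indeed, $\psi_q$ intertwines the generating vector fields, and the absolute value of each coordinate is monotone along a one-parameter subgroup of $(\R_{>0})^r$.

The following proposition is the heart of the proof of Theorem~\ref{theo:group}. We denote the unit disc by $\Delta$.

\begin{prop}\label{prop:deg}
Let $T$ act generically freely on a connected complex manifold $W$ of dimension $r+1$, and let $\pi\colon W\to\Delta$ be a proper surjective $T$-invariant holomorphic map. If $W_0=\pi^{-1}(0)$ contains a fixed point, then so does every fiber of $\pi$.
\end{prop}

Freeness is essential, as Mumford's degenerations of abelian varieties (\cite{Mu}) show. Those are built from periodic tilings of $N_\R$. We go in the opposite direction: we recover a tiling from $W$ and show that freeness makes it finite.

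For the rest of the section, suppose that the proposition fails. Then the analytic subset $\pi(W^T)$ of $\Delta$ is discrete.

\begin{lemm}\label{lemm:local}
Let $q\in W_0$ be a fixed point with weights $\alpha_0,\dots,\alpha_r$.
\begin{enumerate}
\item The weights are nonzero and identify $T$ with a subgroup $\{z^a=1\}$ of $(\C^*)^{r+1}$, where $a\in\Z_{\ge0}^{r+1}$ has at least two positive entries. Moreover, $\pi(\psi_q(z))=h_q(z^a)$ for a nonconstant holomorphic function $h_q$.
\item For each $i$, there are a fixed point $q'\in W_0$ and a coordinate axis of weight $-\alpha_i$ at $q'$ such that this axis and the $i$-th axis at $q$, with their origins removed, lie in one $T$-orbit.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The action is effective, so the weights generate $M$. The relations among them are therefore the multiples of one primitive vector $a$. The power series $\pi\circ\psi_q$ is nonconstant and invariant, so we can choose the sign of $a$ so that $a\ge0$, and then $\pi\circ\psi_q=h_q(z^a)$. If $\alpha_i=0$, then $z^a=z_i$ and $\pi$ is nonconstant on an axis of fixed points, which is impossible. Hence no weight is zero and at least two $a_i$ are positive.

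(2) Let $S$ be the identity component of $\ker\alpha_i$ and let $E=W^S\cap W_0$, a compact invariant analytic set. In the chart at any fixed point of $W_0$, the set $W^S$ is spanned by the axes whose weights are proportional to $\alpha_i$. Since the relations have rank one, there are at most two such axes, and if there are two, then the invariant monomial involves exactly those two coordinates. Thus $E$ is the union of these axes near the fixed point.

The irreducible component of $E$ containing the $i$-th axis at $q$ is therefore a compact curve. The group $T$ acts on its normalization with a fixed point of weight $\alpha_i\ne0$. So the normalization is $\C P^1$, and it consists of this point, one open orbit and a fixed point of weight $-\alpha_i$. The image $q'$ of the last point and the corresponding branch of $E$ are as required.
\end{proof}

By (1), $W_0$ has finitely many fixed points. Choose one of them, $p$, and choose $b\in(\C^*)^{r+1}$ so general that
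\[
c(s):=\psi_p(sb)
\]
has trivial stabilizer for all small real $s>0$. Note that $\pi(c(s))\ne0$ for such $s$.

By a Puiseux series we mean the germ, for small $s>0$, of a function of $s^{1/l}$ which is meromorphic at $0$, for some integer $l\ge1$. Its order is measured with $\ord s=1$. A \emph{sheet} is a pair $(q,\zeta)$, where $q\in W_0$ is a fixed point and $\zeta=(\zeta_0,\dots,\zeta_r)$ is a tuple of nonzero Puiseux series, such that $\ord\zeta^a>0$ and such that for every small $s>0$ there is $g\in T$ with
\begin{equation}\label{eq:sheet}
g\zeta(s)\in B_q\quad\text{and}\quad\psi_q(g\zeta(s))=g\,c(s).
\end{equation}
Here $a$ is the exponent belonging to $q$. By \eqref{eq:chart}, the equality in \eqref{eq:sheet} then holds for every $g$ with $g\zeta(s)\in B_q$. The pair $(p,sb)$ is a sheet.

\begin{lemm}\label{lemm:finite}
There are only finitely many sheets.
\end{lemm}

\begin{proof}
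Fix $q$. The germ $\zeta^a$ tends to $0$ and satisfies $h_q(\zeta(s)^a)=\pi(c(s))$. Since $h_q$ is a power of a local coordinate, this leaves finitely many possibilities for $\zeta^a$. Suppose that two sheets $(q,\zeta)$ and $(q,\zeta')$ have $\zeta^a=\zeta'^a$. Then $\zeta'(s)=\tau(s)\zeta(s)$ with $\tau(s)\in T$, by Lemma~\ref{lemm:local}(1). For $g$ with $g\zeta'(s)\in B_q$ we obtain
\[
g\,c(s)=\psi_q(g\zeta'(s))=\psi_q(g\tau(s)\zeta(s))=g\tau(s)\,c(s).
\]
As $c(s)$ has trivial stabilizer, $\tau(s)=1$ and $\zeta=\zeta'$.
\end{proof}

To a sheet $(q,\zeta)$ we attach the affine functions and the rational polyhedron
\[
y_i(u)=\langle\alpha_i,u\rangle+\ord\zeta_i,\qquad
P(q,\zeta)=\{u\in N_\R\mid y_0(u),\dots,y_r(u)\ge0\}.
\]
The map $(y_0,\dots,y_r)$ identifies $N_\R$ with the hyperplane $\sum a_iy_i=\kappa$ in $\R^{r+1}$, where $\kappa=\ord\zeta^a>0$. Hence $P(q,\zeta)$ has nonempty interior and the hyperplanes $\{y_i=0\}$ in $N_\R$ are distinct. Also, $P(q,\zeta)$ lies in the slab $0\le y_i\le\kappa/a_i$ for any $i$ with $a_i>0$.

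\begin{lemm}\label{lemm:cross}
Let $u$ be a rational point of $P(q,\zeta)$ at which exactly one $y_i$ vanishes. Then there is a sheet $(q',\zeta')$ such that $P(q,\zeta)\cup P(q',\zeta')$ is a neighborhood of $u$.
\end{lemm}

\begin{proof}
Define $s^u\in T$ by $\alpha(s^u)=s^{\langle\alpha,u\rangle}$ for $\alpha\in M$. For a suitable $l$, the curve $s^u\zeta(s)$ is holomorphic in $s^{1/l}$, and its value at $0$ is a nonzero point of the $i$-th axis. Choose $g_0\in T$ which moves this point into $B_q$. Then $g_0s^uc(s)=\psi_q(g_0s^u\zeta(s))$ is holomorphic in $s^{1/l}$ and tends to a point of the punctured $i$-th axis at $q$.

Let $q'$ and its $j$-th axis be given by Lemma~\ref{lemm:local}(2), and let primes denote the data at $q'$. For some $g_1\in T$, the curve
\[
\eta(s):=\psi_{q'}^{-1}(g_1s^uc(s))
\]
is defined, is holomorphic in $s^{1/l}$, and tends to a nonzero point of the $j$-th axis. No component $\eta_k$ vanishes identically. If $a'_k>0$, this follows from $\pi(c(s))\ne0$. If $a'_k=0$, then $T$ contains the $k$-th factor of $(\C^*)^{r+1}$, and it follows from the triviality of the stabilizer of $c(s)$.

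Thus $\ord\eta_j=0$ and $0<\ord\eta_k<\infty$ for $k\ne j$. Since $a'$ has two positive entries, $\ord\eta^{a'}>0$. Therefore $\zeta'=(g_1s^u)^{-1}\eta$ defines a sheet, and $y'_k(u)=\ord\eta_k$. Near $u$, the polyhedra $P(q,\zeta)$ and $P(q',\zeta')$ are the half-spaces $y_i\ge0$ and $y'_j\ge0$. These are opposite because $\alpha'_j=-\alpha_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
By Lemma~\ref{lemm:finite}, the union $P$ of the polyhedra of all sheets is a nonempty union of closed chambers of a finite rational hyperplane arrangement. It lies in finitely many slabs, so $P\ne N_\R$. Hence some chamber in $P$ shares a wall with a chamber not in $P$. A rational point in the relative interior of this wall is a boundary point of $P$ to which Lemma~\ref{lemm:cross} applies. This is a contradiction.
\end{proof}

\section{Torus actions and meromorphic functions}\label{sec:mero}

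We use resolution of singularities in its functorial form (\cite{BM}, \cite{Wl}). Over a relatively compact open set it is a finite sequence of blow-ups, it is an isomorphism over the smooth locus, and holomorphic group actions lift to it. A $T$-fixed point has a fixed point above it in each blow-up, by Borel's fixed point theorem applied to the projective fiber.

A meromorphic function $u$ has \emph{weight} $\alpha\in M$ if $u(gx)=\alpha(g)u(x)$ for $g\in T$. A point is \emph{very general} if it avoids a suitable countable union of proper analytic subsets. The next lemma is standard, and it holds for the trivial torus too.

\begin{lemm}\label{lemm:extend}
Let $T$ act on $X$, let $f\colon X\to Y$ be an invariant holomorphic surjection with connected fibers onto a projective variety, and let $D\subset X$ be an invariant hypersurface, possibly empty. Let $F$ be the fiber over a very general point $y$. Then every meromorphic function of weight $\alpha$ on $F$ which is holomorphic on $F\setminus D$ extends to a meromorphic function of weight $\alpha$ on $X$ which is holomorphic near $F\setminus D$.
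\end{lemm}

\begin{proof}
The fiber $F$ is smooth and is not contained in $D$. By Grauert's theorems, the sheaves $\mathcal E_j=f_*\cO_X(jD)$ are coherent and, as $y$ is very general, the maps $\mathcal E_j\otimes\C(y)\to H^0(F,\cO_F(jD))$ are onto for all $j$. The given function lies in one of these targets. Since $Y$ is projective, $\mathcal E_j(L)$ is generated by global sections for some effective ample divisor $L$ not containing $y$. So the function extends to an element of $H^0(X,\cO_X(jD+f^*L))$. This space is a finite-dimensional representation of $T$, and the component of weight $\alpha$ of the extension is again an extension.
\end{proof}

\begin{theo}\label{theo:weights}
Let $T$ act generically freely on $X$ with a fixed point. Suppose that $X$ has $n-r$ algebraically independent $T$-invariant meromorphic functions. Then $X$ has a nonzero meromorphic function of every weight, and $X$ is Moishezon.
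\end{theo}

\begin{proof}
Blow up the locus where the generating vector fields of $T$ are dependent, take the graph of the $n-r$ functions, and resolve its singularities. This changes neither the hypotheses nor the conclusion. After a Stein factorization, we may thus assume that there are a map $f\colon X\to Y$ and a hypersurface $D$ as in Lemma~\ref{lemm:extend}, where $\dim Y=n-r$ and $D$ contains all orbits of dimension less than $r$. Let $Y^0$ be a smooth dense Zariski open subset of $Y$ over which $f$ is a submersion and the action on each fiber is generically free.

We claim that every fiber over $Y^0$ has a fixed point. These fibers are $K$-equivariantly diffeomorphic, so it suffices to find one which does. Choose a holomorphic disc $\gamma\colon\Delta\to X$ such that $\gamma(0)$ is fixed and $f(\gamma(t))\in Y^0$ for $t\ne0$. The closure of
\[
\{(t,x)\in\Delta\times X\mid t\ne0,\ f(x)=f(\gamma(t))\}
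\]
is an irreducible invariant analytic set of dimension $r+1$. It is smooth over $\Delta\setminus\{0\}$ and contains the fixed point $(0,\gamma(0))$. Shrink $\Delta$ and resolve this set. Proposition~\ref{prop:deg} applies to the result, whose fibers over $t\ne0$ are fibers of $f$ over $Y^0$. This proves the claim.

By \cite[Theorem 1]{IK}, each fiber $F$ over $Y^0$ is a toric manifold for $T$. A character of $T$, regarded as a function on the open orbit, is meromorphic on $F$ and holomorphic on $F\setminus D$. Lemma~\ref{lemm:extend} now gives a nonzero meromorphic function of each weight on $X$.

Take such functions $z_1,\dots,z_r$ whose weights form a basis of $M$. Distinct monomials in them have distinct weights, so the $z_i$ are algebraically independent over the field of invariant functions. Hence $X$ is Moishezon.
\end{proof}

\section{Almost homogeneous manifolds}\label{sec:group}

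Let a connected complex Lie group $G$ act holomorphically and effectively on $X$ with an open orbit $\Omega=G/H$. We regard its Lie algebra $\g$ as a space of vector fields on $X$. The set where these span the tangent space is the complement of a proper analytic subset. It is connected and is a union of open orbits, so it equals $\Omega$.

\begin{lemm}[cf.\ \cite{Ge}]\label{lemm:primitive}
Let $u$ be a holomorphic function on $\Omega$. If $\xi u$ is meromorphic on $X$ for every $\xi\in\g$, then so is $u$.
\end{lemm}

\begin{proof}
By Cramer's rule, $du$ is meromorphic on $X$. Near a point where $X\setminus\Omega$ is a smooth hypersurface $\{z_1=0\}$, expand $u$ in a Laurent series in $z_1$. This series has finitely many negative powers, because that of $\partial u/\partial z_1$ does. So $u$ is meromorphic outside an analytic subset of codimension at least two, and Levi's extension theorem applies.
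\end{proof}

Let $Z$ be the identity component of the center of $G$, with Lie algebra $\z$. It acts freely on $\Omega$, since a central element which fixes one point of $\Omega$ fixes all of them.

\begin{lemm}\label{lemm:center}
If every holomorphic vector field on $X$ has a zero, then $Z\cong T\times\C^m$, where $T\cong(\C^*)^r$, $r\ge0$, has a fixed point in $X$.
\end{lemm}

\begin{proof}
Write $Z=\z/\Lambda$ with $\Lambda$ discrete of rank $r$, and let $K=\R\Lambda/\Lambda$. A vector field generating a dense subgroup of the compact torus $K$ has a zero $p$, which is then fixed by $K$. The representation of $K$ on $T_pX$ is faithful, so its weights generate the character lattice. Hence the complexification $T=(\Lambda\otimes\C)/\Lambda$, which acts through the natural homomorphism $T\to Z$, is also faithful on $T_pX$. Therefore $\Lambda\otimes\C\to\z$ is injective, and a linear complement of its image gives the splitting.
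\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:group}]
If some holomorphic vector field has no zero, then all Chern numbers of $X$ vanish by Bott's theorem (\cite{Bo}). We assume from now on that every holomorphic vector field has a zero.

\emph{Case} (a). Let $T$ and $\Lambda$ be as in Lemma~\ref{lemm:center}. The center of the universal cover $\widetilde G$ is the vector group $\z$, so $G=\widetilde G/\Lambda$. Hence $U=G/T=\widetilde G/\C\Lambda$ is simply connected and nilpotent, that is, a unipotent algebraic group. The image $H'$ of $H$ in $U$ is a connected complex Lie subgroup, and so is algebraic. The variety $U/H'$ is an affine space. The fibers of $\Omega\to U/H'$ are the $T$-orbits, so its dimension is $n-r$.

Every regular function on $U/H'$ is killed by all sufficiently long products of elements of $\g$, because $U$ is unipotent. Applying Lemma~\ref{lemm:primitive} repeatedly, we see that the coordinates $x_1,\dots,x_{n-r}$ of $U/H'$ are meromorphic on $X$. If $r>0$, Theorem~\ref{theo:weights} gives nonzero meromorphic functions $z_1,\dots,z_r$ whose weights form a basis of $M$. The map $(x,z)$ is injective on the dense Zariski open subset of $\Omega$ where the $z_i$ are holomorphic and nonzero. Hence $X$ is rational.

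\emph{Case} (b). Fix $x_0\in\Omega$. A germ at $x_0$ which commutes with all global holomorphic vector fields extends to $X$ by (b), and its extension still commutes with them. So we may replace $G$ by $\Aut^0(X)$, and then every germ at $x_0$ commuting with $\g$ belongs to $\z$. We keep the letters $\Omega$, $H$, $Z$, $T$ for the objects attached to the new group, with $H$ the stabilizer of $x_0$.

Consider the Tits map $\tau$ (see \cite{Ak}), which sends $x\in\Omega$ to its isotropy algebra, regarded as a point of a Grassmannian of $\g$. It is $Z$-invariant. It is meromorphic on $X$, since its Pl\"ucker coordinates are minors of the evaluation map $\g\to T_xX$. Its fiber through $x_0$ is $J/H$, where $J$ is the normalizer of the Lie algebra $\h$ of $H$. The group $J$ acts on the right on the covering space $G/H^0$ of $\Omega$, and this action commutes with $G$. So every vector tangent to $J/H$ at $x_0$ is the value of a germ commuting with $\g$, and hence of an element of $\z$. By homogeneity, the connected components of the fibers of $\tau|_\Omega$ are the $Z$-orbits.

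Choose an equivariant modification $X'\to X$ with $X'$ smooth, which is an isomorphism over $\Omega$, such that $\tau$ is holomorphic on $X'$ and $D=X'\setminus\Omega$ is a hypersurface or is empty. Let $f\colon X'\to Y$ be the Stein factorization of $\tau$. Then $Y$ is projective of dimension $n-r-m$. For a very general fiber $F$, the set $F\setminus D$ is connected, so it is a single orbit $Z\cong T\times\C^m$. The coordinates of $\C^m$ are meromorphic on $F$, by Lemma~\ref{lemm:primitive} for the action of $Z$ on $F$. By Lemma~\ref{lemm:extend} they extend to $T$-invariant meromorphic functions on $X'$. Together with functions on $Y$, they give $n-r$ invariant meromorphic functions whose differentials are independent along $F\setminus D$. So $X$ is Moishezon, trivially if $r=0$ and by Theorem~\ref{theo:weights} otherwise.

\emph{The Todd genus.} In either case, let $\omega$ be a holomorphic $q$-form on $X$ with $q>0$. For $\xi_1,\dots,\xi_q\in\g$, the function $\omega(\xi_1,\dots,\xi_q)$ is constant and vanishes at a zero of $\xi_1$. Hence $\omega$ vanishes on $\Omega$, and so everywhere. The numbers $h^{q,0}$ and $h^{0,q}$ are bimeromorphic invariants, and they agree for a projective model of $X$. Therefore $H^q(X,\cO_X)=0$ for $q>0$, and $\Todd(X)=\chi(X,\cO_X)=1$.
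\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The vector fields generate an action of $\C^n$ with an open orbit. After division by its kernel, the group acts freely on this orbit, so (a) holds. The Euler characteristic is positive if the odd degree cohomology vanishes, and it is a Chern number. So the second alternative of Theorem~\ref{theo:group} holds.
\end{proof}

\section{Vector fields and multi-fans}\label{sec:field}

This section proves Theorem~\ref{theo:field}. As in \cite{IM} and \cite{IK}, we attach a cone to each fixed point. The new difficulty is that there is no torus action to start from, so we have to construct one.

Let $\varphi_t$ ($t\in\C$) be the flow of $v$, and let $M\subset\C$ be the group generated by the eigenvalues at the given zero. It is free of rank $n$. Multiplying $v$ by a general complex number, we may assume that
\begin{equation}\label{eq:generic}
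\re\lambda\ne0\quad\text{for all $\lambda\in M\setminus\{0\}$}.
\end{equation}
Put $T=\Hom(M,\C^*)$ and $N_\R=\Hom(M,\R)$, and let $e(t)\in T$ be the element $\lambda\mapsto e^{t\lambda}$. By \eqref{eq:generic}, the element $\re\in N_\R$ lies on no rational hyperplane through the origin.

We call a zero $q$ of $v$ a \emph{vertex} if its eigenvalues $\lambda_1,\dots,\lambda_n$ form a basis of $M$. Vertices are isolated points of the compact analytic set $\{v=0\}$, so there are finitely many. For a vertex $q$, let
\[
\sigma_q=\{u\in N_\R\mid\langle\lambda_j,u\rangle\ge0\text{ for all $j$}\},
\]
and let $U_q\cong\C^n$ be the affine toric variety of $\sigma_q$. Its coordinates $z_j$ are the characters $\lambda_j$, and $e(t)$ acts on it as the flow of $\sum\lambda_jz_j\partial/\partial z_j$.

\begin{lemm}\label{lemm:edge}
Let $q$ be a vertex with eigenvalues $\lambda_1,\dots,\lambda_n$, in any order, and let $g=\varphi_{2\pi i/\lambda_1}$. The connected component $C$ of the fixed set of $g$ through $q$ is a smooth rational curve, on which $v=\lambda_1z\,\partial/\partial z$ with $z(q)=0$. The other zero $q'$ on $C$ is a vertex, with eigenvalues
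\begin{equation}\label{eq:mu}
\mu_1=-\lambda_1,\qquad\mu_j=\lambda_j-a_j\lambda_1\quad(j\ge2),\qquad a_j\in\Z.
\end{equation}
\end{lemm}

\begin{proof}
The eigenvalues $e^{2\pi i\lambda_j/\lambda_1}$ of $dg_q$ are distinct, and the first of them is $1$. Since there are no resonances, $v$ is linear in suitable formal coordinates at $q$ (\cite[\S4]{IY}), and so is $g$. Hence the fixed subspace of $g$ has completed local ring $\C[[z_1]]$ at $q$, and it is a smooth curve near $q$.

Let $C$ be its irreducible component through $q$. The characteristic polynomial of $dg$ is constant on the compact curve $C$, so $1$ is a simple eigenvalue at every point of $C$. It follows that $C$ is smooth and is a connected component of the fixed set. It also follows that $TX|_C$ is the sum of eigenline bundles $L_1=TC,L_2,\dots,L_n$ of $dg$. The flow commutes with $g$, so it preserves $C$ and each $L_j$. As $v|_C$ has a simple zero, $C\cong\C P^1$ and $v|_C$ has the stated form. The weights of the flow on $L_j$ at $q$ and $q'$ differ by $(\deg L_j)\lambda_1$, which gives \eqref{eq:mu}.
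\end{proof}

We call the vertices $q'$ obtained in this way the \emph{neighbors} of $q$.

\begin{lemm}\label{lemm:cover}
If a nonempty set of vertices contains all neighbors of its members, then its cones cover $N_\R$.
\end{lemm}

\begin{proof}
By \eqref{eq:mu}, $\sigma_q$ and $\sigma_{q'}$ have the same facet in the hyperplane $\lambda_1=0$ and lie on opposite sides of it. So the union of the cones is closed, has nonempty interior, and has its boundary in finitely many subspaces of codimension at least two. Such subspaces do not disconnect $N_\R$.
\end{proof}

Apply this to the set of all vertices. We find a vertex $q_0$ with $\re\in\sigma_{q_0}$, so that all its eigenvalues have positive real part. Poincar\'e's theorem (\cite[\S5]{IY}) says that a nonresonant vector field whose eigenvalues lie in an open half-plane bounded by a line through $0$ is holomorphically linearizable. Extending the linearization by the flow, we obtain an open embedding $\phi\colon U_{q_0}\to X$ with
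\begin{equation}\label{eq:conj}
\phi(e(t)z)=\varphi_t(\phi(z)).
\end{equation}
We restrict $\phi$ to $T$ and ask where it extends. By \eqref{eq:conj}, in any toric variety of $T$, the set of points near which $\phi$ extends holomorphically is invariant under $e(t)$. The same holds for the set where it extends as a local biholomorphism. Extensions are unique and satisfy \eqref{eq:conj}, since $T$ is dense.

Call a vertex $q$ \emph{good} if $\phi$ extends to a local biholomorphism near the origin of $U_q$ which sends the origin to $q$. The vertex $q_0$ is good.

\begin{lemm}\label{lemm:good}
Every neighbor of a good vertex is good.
\end{lemm}

\begin{proof}
Let $q$ be good, and use the notation of Lemma~\ref{lemm:edge}. By the invariance just noted, $\phi$ is a local biholomorphism near the whole $z_1$-axis of $U_q$. This axis is fixed by $e(2\pi i/\lambda_1)$, so it is mapped into $C$. By \eqref{eq:conj} it is mapped isomorphically onto $C\setminus\{q'\}$.

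The coordinates of $U_{q'}$ are $w_1=z_1^{-1}$ and $w_j=z_jz_1^{-a_j}$ for $j\ge2$. Write $w'=(w_2,\dots,w_n)$. Then $\phi$ is defined near the punctured $w_1$-axis, and $\phi(w_1,0)$ extends holomorphically to $w_1=0$ with value $q'$. Take a chart centered at $q'$, and regard $v$ and $\phi$ as $\C^n$-valued. For a small $\epsilon>0$ we have a Taylor expansion along the punctured axis,
\begin{equation}\label{eq:taylor}
\phi=\sum_{m\in\Z_{\ge0}^{n-1}}\phi_m(w_1)\,w'^m\qquad(0<|w_1|\le\epsilon),
\end{equation}
in which $\phi_0$ is holomorphic at $0$ and $\phi_0(0)=0$.

We show by induction on $|m|$ that every $\phi_m$ is holomorphic at $0$. Equation \eqref{eq:conj} says that $\sum\mu_jw_j\,\partial\phi/\partial w_j=v(\phi)$. Put $A(w_1)=Dv(\phi_0(w_1))$. For $m=(m_2,\dots,m_n)\ne0$, the coefficient of $w'^m$ gives
\begin{equation}\label{eq:ode}
\mu_1w_1\frac{d\phi_m}{dw_1}+\Big(\sum_{j\ge2}m_j\mu_j-A(w_1)\Big)\phi_m=R_m.
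\end{equation}
Here $R_m$ is a polynomial in the components of the $\phi_k$ with $0<|k|<|m|$, and its coefficients are derivatives of $v$ along $\phi_0$. So $R_m$ is holomorphic at $0$. Gronwall's inequality along rays shows that $|\phi_m|$ is bounded by a constant times a power of $1/|w_1|$. Hence $\phi_m$ is meromorphic at $0$. If it had a pole of order $l\ge1$, the leading term of \eqref{eq:ode} would show that $-l\mu_1+\sum_{j\ge2}m_j\mu_j$ is an eigenvalue of $A(0)$, that is, one of the $\mu_k$. This contradicts the independence of $\mu_1,\dots,\mu_n$ and completes the induction.

The map $\phi$ is holomorphic near the circle $\{|w_1|=\epsilon,\ w'=0\}$. So there are $b,\delta>0$ such that $|\phi_m|\le b\,\delta^{-|m|}$ on this circle for all $m$. By the maximum principle, the same bound holds for $|w_1|\le\epsilon$. Thus \eqref{eq:taylor} converges on a polydisc about the origin. After shrinking the polydisc, its sum takes values in the chart. The sum agrees with $\phi$ near the punctured axis, and therefore on the intersection of the polydisc with $T$, which is connected. So $\phi$ extends and sends the origin to $q'$.

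Finally, $J(w_1)=D\phi(w_1,0)$ satisfies $\mu_1w_1J'=AJ-J\operatorname{diag}(\mu_j)$. Hence
\[
\mu_1w_1(\det J)'=\Big(\operatorname{tr}A-\sum\mu_j\Big)\det J .
\]
The factor in parentheses vanishes at $w_1=0$, and $\det J$ is not identically zero. Comparing lowest order terms gives $\det J(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:field}]
By Lemmas~\ref{lemm:cover} and~\ref{lemm:good}, the cones of the good vertices cover $N_\R$. Choose a complete nonsingular fan which refines the arrangement of the hyperplanes bounding these cones, and let $V$ be its toric manifold. Each maximal cone $\sigma$ lies in $\sigma_q$ for some good $q$. The toric morphism $U_\sigma\to U_q$ sends the origin to the origin. Hence $\phi$ extends holomorphically near every $T$-fixed point of $V$.

For any $x\in V$, the point $e(t)x$ converges to a $T$-fixed point as $t\to-\infty$ in $\R$. Indeed, the closure of $Tx$ is a toric manifold whose character lattice is a subgroup of $M$, and by \eqref{eq:generic} the restriction of $\re$ lies in the interior of one of its maximal cones. Therefore $\phi$ extends to a holomorphic map $V\to X$.

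This map is injective on $T$, so it is a modification. Since $X$ is smooth, it is an isomorphism over the complement of an analytic subset of $X$ of codimension at least two. By Hartogs' theorem, the generating vector fields of $T$ descend to $X$. Their flows define an action of $T$ on $X$ for which $\phi$ is equivariant. This action is effective and fixes $q_0$, and $e(t)$ acts as $\varphi_t$. By \cite[Theorem 1]{IK}, $X$ is a toric manifold for $T$.
\end{proof}

\section{Proof of Theorem~\ref{theo:example}}\label{sec:example}

We begin with the construction, following \cite{Gu}. Regard $\C P^3$ as the projective space of complex $2\times2$ matrices. For $z\in\C P^1$, let $\ell_z$ be the line of matrices with image $z$, and put
\[
W=\C P^3\setminus\bigcup_{z\in\R P^1}\ell_z=\{[A]\mid\re(AA^*)\text{ is positive definite}\}.
\]
The group $PSL_2(\R)$ acts on $W$ by left multiplication, and $G=PSL_2(\C)$ acts by right multiplication. The map $[A]\mapsto[\re(AA^*)]$ is a $PSL_2(\R)$-equivariant map onto the hyperbolic plane $\mathbb H$, so it is a fiber bundle. One fiber consists of the matrices whose rows are orthonormal in $\R^4$, taken modulo $S^1$. The first row exhibits it as an $S^2$-bundle over $\C P^1$. Hence $W$ is simply connected, with Poincar\'e polynomial $(1+t^2)^2$.

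Let $\Gamma\subset PSL_2(\R)$ be the $(2,3,7)$ triangle group. It acts properly discontinuously and cocompactly on $\mathbb H$, and hence on $W$. The points of $W$ with nontrivial stabilizer form the disjoint lines $\ell_z$, where $z\in\C P^1\setminus\R P^1$ is an elliptic fixed point. These lines fall into six orbits, three for each half-plane. The cyclic stabilizer of $z$ fixes $\ell_z$ pointwise and acts on its normal bundle by scalars. So on the blow-up $\widetilde W$ of $W$ along these lines, the stabilizers act by complex reflections, and
\[
X=\Gamma\backslash\widetilde W
\]
is a compact complex manifold. The group $G$ acts on $X$ with open orbit $\Omega=\Gamma\backslash G$. The complement of $\Omega$ is a union of eight irreducible surfaces. Two come from the quadric $\det A=0$, and six are exceptional.

\emph{The cohomology.} The manifold $\widetilde W$ is simply connected and $\Gamma$ is generated by elements with fixed points, so $X$ is simply connected by \cite{Ar}. The group $\Gamma$ acts trivially on $H^*(W;\Q)$, since it lies in a connected group acting on $W$. The Leray spectral sequence of $\Gamma\backslash W\to\Gamma\backslash\mathbb H\cong S^2$ then shows that $\Gamma\backslash W$ has Poincar\'e polynomial $(1+t^2)^3$. The map $X\to\Gamma\backslash W$ replaces six disjoint copies of $\C P^1$ by $\C P^1$-bundles over them. By the Mayer--Vietoris sequence of this modification, the odd Betti numbers of $X$ vanish and $b_2(X)=3+6=9$.

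We have $H^1(X;\Z)=0$ and $H^5(X;\Z)\cong H_1(X;\Z)=0$, while $H^3(X;\Z)$ is isomorphic to the torsion subgroup of $H_2(X;\Z)$. It remains to show that $H_2(X;\Z)$ is free. Let $\Gamma'$ and $\widehat\Gamma$ be the preimages of $\Gamma$ in $SL_2(\R)$ and in its universal cover. The group $\widehat\Gamma$ is the fundamental group of the Brieskorn manifold $\Sigma(2,3,7)$, an aspherical integral homology sphere (\cite{Mi}). The five-term sequence of the central extension $\Z\to\widehat\Gamma\to\Gamma'$ gives $H_2(\Gamma';\Z)\cong\Z$. Since $\Omega=\Gamma'\backslash SL_2(\C)$ and $SL_2(\C)$ is $2$-connected, $H_2(\Omega;\Z)\cong\Z$. So we have an exact sequence
\[
\Z\longrightarrow H_2(X;\Z)\longrightarrow H_2(X,\Omega;\Z)\cong H^4(X\setminus\Omega;\Z)\cong\Z^8 .
\]
As $b_2(X)=9$, the first map is injective, and so $H_2(X;\Z)$ is free. Thus $H^{odd}(X;\Z)=0$.

\emph{The Todd genus.} For a holomorphic circle action, $\Todd(X)$ is the sum of the Todd genera of the fixed components all of whose normal weights are positive (\cite{Ko}). Let $S^1\subset G$ act by multiplying the second column. Its fixed set in $W$ consists of two copies of $\C P^1\setminus\R P^1$, with normal weights $(1,1)$ and $(-1,-1)$. Each copy meets each $\ell_z\subset W$ in one point. The fixed set in $\widetilde W$ consists of their proper transforms, with the same normal weights, and of isolated points with weights $\pm(1,1,-1)$.

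Since $S^1$ is connected, the fixed set in $X$ is the image of the fixed set in $\widetilde W$. Passing to the quotient does not change the signs of the weights. So the components with positive normal weights are the quotients of the upper and lower half-planes by $\Gamma$. Both are $\C P^1$, and hence $\Todd(X)=2$. This proves Theorem~\ref{theo:example}.

\begin{rema}\label{rema:solvable}
Theorem~\ref{theo:group} fails for solvable groups with connected isotropy. Let $Y\cong S^3\times S^3$ be the Calabi--Eckmann manifold, the quotient of $(\C^2\setminus\{0\})^2$ by the flow $(z,w)\mapsto(e^tz,e^{it}w)$, $t\in\C$. Let $B$ be the solvable group of maps $(z_0,z_1)\mapsto(az_0,z_1+bz_0)$ with $a\ne0$. Then $B\times B$ acts effectively on $Y$ with open orbit $\{z_0w_0\ne0\}$, where the isotropy group is isomorphic to $\C$. It fixes the class of $((0,1),(0,1))$. The blow-up of $Y$ at this point inherits the action, and has Euler characteristic $2$ and Todd genus $0$.
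\end{rema}

\begin{thebibliography}{99}
\bibitem{Ak} D.~N.~Akhiezer, \emph{Lie group actions in complex analysis}, Aspects of Mathematics E27, Vieweg, 1995.
\bibitem{Ar} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.
\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.
\bibitem{Bo} R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.
\bibitem{Ge} C.~Gellhaus, \emph{\"Aquivariante Kompaktifizierungen des $\C^n$}, Math. Z. 206 (1991), 211--217.
\bibitem{Gu} A.~Guillot, \emph{Sur les \'equations d'Halphen et les actions de $SL_2(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 221--294.
\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.
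\bibitem{Is} H.~Ishida, \emph{Complex manifolds with maximal torus actions}, J. Reine Angew. Math. 751 (2019), 121--184.
\bibitem{IK} H.~Ishida and Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. 19 (2012), 1283--1295.
\bibitem{IM} H.~Ishida and M.~Masuda, \emph{Todd genera of complex torus manifolds}, Algebr. Geom. Topol. 12 (2012), 1777--1788.
\bibitem{Ko} C.~Kosniowski, \emph{Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. 2 (1970), 43--48.
\bibitem{Le} F.~Lescure, \emph{Sur les compactifications \'equivariantes des groupes commutatifs}, Ann. Inst. Fourier 38 (1988), no.~4, 93--120.
\bibitem{LM} F.~Lescure and L.~Meersseman, \emph{Compactifications \'equivariantes non k\"ahl\'eriennes d'un groupe alg\'ebrique multiplicatif}, Ann. Inst. Fourier 52 (2002), 255--273.
\bibitem{Mi} J.~Milnor, \emph{On the 3-dimensional Brieskorn manifolds $M(p,q,r)$}, in Knots, groups, and 3-manifolds, Ann. of Math. Stud. 84, Princeton Univ. Press, 1975, 175--225.
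\bibitem{Mu} D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972), 239--272.
\bibitem{Wi} J.~Winkelmann, \emph{On manifolds with trivial logarithmic tangent bundle: the non-K\"ahler case}, Transform. Groups 13 (2008), 195--209.
\bibitem{Wl} J.~W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of G\"okova Geometry-Topology Conference 2008, 31--63.
\end{thebibliography}

\end{document}
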